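\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\syn}{syn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fm}{\mathbb F_{q^m}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\wt}{\mathrm{wt}_{\mathrm{SR}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\Om}{\Omega_{\delta-2}(\mathcal U_\Lambda)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Switched $\sigma$-rational normal curves and non-additive MSRD codes: a proof by projection}
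\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartoli, Grimaldi and Longobardi obtained non-additive maximum sum-rank
distance (MSRD) codes by exchanging some norm components of a
$\sigma$-rational normal curve for those of one of its chords, and they
determined exactly which exchanges produce an exterior set. We give a short
proof of their theorem, for all parameters, using only linear algebra and
Hilbert's Theorem~90. Projection from a curve point of norm $\lambda$ preserves
the norms of the other curve components and divides the norms on the chord by
$\lambda$. Repeated projection therefore reduces the theorem to the question of
whether two subsets of $\Fq^*$ are disjoint. This settles necessity and
sufficiency together, and requires no theory of skew polynomials or of
linearized Reed--Solomon codes.
\end{abstract}

\section{Introduction}

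MSRD codes are the codes that meet the Singleton bound in the sum-rank metric.
They include MDS codes, when all blocks have length one, and MRD codes, when
there is only one block. The basic linear examples are the linearized
Reed--Solomon codes of Mart\'inez-Pe\~nas \cite{MP}, whose associated point sets
lie on a $\sigma$-rational normal curve \cite{ABCS}.

The same curve is a source of non-additive codes. Extending \cite{CMP,DS},
Donati and Durante \cite{DD} built non-linear MRD codes by replacing some of its
components with subsets of a chord, and Durante, Grimaldi and Longobardi
\cite{DGL} obtained square MRD codes from cones over the resulting sets.
Recently Bartoli, Grimaldi and Longobardi \cite{BGL} carried the construction
over to several blocks. In their setting the blocks are indexed by a set
$\Lambda\subseteq\Fq^*$ of norms. A partition $\Fq^*=S\,\dot\cup\,T$ determines
a set $\cE_{S,T}$ of $q^m+1$ points of $\PG(\delta,q^m)$, which follows the
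curve for norms in $S$ and the chord for norms in $T$. Their main result
\cite[Theorems 5.8 and 6.4, Remark 6.6]{BGL} says that $\cE_{S,T}$ is exterior
to the set of syndromes of weight less than $\delta$ exactly when
$\Lambda\subseteq T$ and $S$ is stable under certain products of $\delta-1$
elements of $\Lambda$. In that case its syndrome preimage is an MSRD code,
which is non-additive if $S\neq\emptyset$.

The proof in \cite{BGL} is the only earlier one that we know for several
blocks. It translates hyperplanes into skew polynomials and applies two results
from \cite{Neri}: a bound on the dimensions of root spaces, and a norm identity
for the polynomials attaining that bound. Three types of points and four types
of secants are examined in turn, and the converse is proved separately. The
passage to codes also uses the MSRD property of linearized Reed--Solomon codes
and the description of their duals \cite{MPK}.

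Here we prove the whole result without those tools and without distinguishing
types of secants. The secants of a point set avoid a subspace precisely when
projection from that subspace is defined and injective on the set. We carry out
this projection one point at a time. Each step sends the curve and the chord to
the curve and the chord of the next lower dimension. It keeps the norms on the
curve and divides the norms on the chord by an element of $\Lambda$
(Lemma~\ref{lem:step}). After $\delta-1$ steps we reach a projective line, where
curve and chord coincide, and the two sets of norms have become $S$ and
$\pi^{-1}T$ for a product $\pi$ of elements of $\Lambda$. The projection is
injective if and only if these sets are disjoint, that is, $S\pi\subseteq S$.

The construction and the statements are due to \cite{BGL}; our contribution is
the proof. Projecting an ordinary rational normal curve from its own points is
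classical, see for instance \cite{BDB}. The injectivity of projections of an
exterior set is used in \cite[Section 3]{DGL} to bound its size, and Astore and
Zullo \cite{AZ} use projections to bound the length of MSRD codes. In
coordinates, our step is a twisted form of the row operation that evaluates a
Vandermonde determinant. Similar eliminations occur in Gabidulin's decoder
\cite{Gab} and its sum-rank version \cite{HB}, and identity \eqref{eq:key} below
is a coordinate form of the product rule for evaluating skew polynomials
\cite{LL}. What we add is the observation that this step also preserves the
chord, and that its effect on the norms decides the theorem.

Sections~\ref{sec:prelim} and~\ref{sec:syn} fix the notation.
Section~\ref{sec:geo} contains the projection argument, and
Section~\ref{sec:codes} deduces the parameters, the non-additivity and the
weight distribution of the codes.

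\section{Preliminaries and Notation}\label{sec:prelim}

Let $\sigma$ generate $\operatorname{Gal}(\Fm\vert\Fq)$. For $a\in\Fm$ and
$j\geq0$ write $N_j(a)=\prod_{i=0}^{j-1}\sigma^i(a)$. Thus $N_m$ is the norm to
$\Fq$, and it takes each value in $\Fq^*$ exactly $(q^m-1)/(q-1)$ times. For
$a,t\in\Fm^*$ consider the $\Fq$-linear map
\[
 L_{a,t}\colon\Fm\longrightarrow\Fm,\qquad L_{a,t}(x)=a\sigma(x)-tx.
\]
Its nonzero roots are the solutions of $\sigma(x)/x=t/a$. The endomorphism
$x\mapsto\sigma(x)/x$ of $\Fm^*$ has kernel $\Fq^*$, and its image is the group
of elements of norm $1$ (Hilbert's Theorem~90). Hence
\begin{equation}\label{eq:H90}
 \dim_{\Fq}\ker L_{a,t}=
 \begin{cases}
  1&\text{if }N_m(a)=N_m(t),\\
  0&\text{otherwise.}
 \end{cases}
\end{equation}

Fix block lengths $1\leq n_1,\ldots,n_\ell\leq m$ with sum $N$. We use the
standard language of sum-rank supports \cite{MPsupp}. A \emph{support} is a
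tuple $R=(R_1,\ldots,R_\ell)$ of subspaces $R_i\leq\Fq^{n_i}$, and its
\emph{rank} is $\rk R=\sum_i\dim_{\Fq}R_i$. Supports are ordered by inclusion in
each component. The space
\[
 Z_R=\langle R_1\rangle_{\Fm}\oplus\cdots\oplus\langle R_\ell\rangle_{\Fm}
 \leq\Fm^N
\]
has dimension $\rk R$ over $\Fm$.

Given $\bz\in\Fm^N$, expand its $i$-th block in an $\Fq$-basis of $\Fm$ to get
an $m\times n_i$ matrix over $\Fq$. The row spaces of these matrices form a
support $\supp\bz$, whose rank is the \emph{sum-rank weight} $\wt(\bz)$. We have
$\bz\in Z_R$ if and only if $\supp\bz\leq R$. So, for $0\leq r\leq N$,
\begin{equation}\label{eq:weight}
 \wt(\bz)\leq r\iff\bz\in Z_R\text{ for some support $R$ of rank }r.
\end{equation}
The distance between $\bz$ and $\bz'$ is $\wt(\bz-\bz')$. A code
$\cC\subseteq\Fm^N$ of minimum distance $d$ has at most one word in each coset
of $Z_R$ when $\rk R=d-1$. This gives the Singleton bound
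$|\cC|\leq q^{m(N-d+1)}$, and $\cC$ is \emph{MSRD} if equality holds.

\section{The syndrome map}\label{sec:syn}

For $k\geq0$, $a\in\Fm^*$ and $x\in\Fm$, put
\[
 \bv^k_a(x)=\bigl(N_j(a)\sigma^j(x)\bigr)_{0\leq j<k}\in\Fm^k.
\]
This vector depends $\Fq$-linearly on $x$. For $x\neq0$ the product
$N_j(\sigma(x)/x)$ telescopes to $\sigma^j(x)/x$, so
\begin{equation}\label{eq:rescale}
 \bv^k_a(x)=x\,\bv^k_t(1),\qquad\text{where }t=a\sigma(x)/x.
\end{equation}

The following data are fixed from now on, as in \cite{BGL}: an integer
$2\leq\delta\leq N-1$; elements $a_1,\ldots,a_\ell\in\Fm^*$ whose norms
$\lambda_i=N_m(a_i)$ are distinct; and, for each $i$, elements
$\beta_{i1},\ldots,\beta_{in_i}\in\Fm$ that are independent over $\Fq$. Write
$\Lambda=\{\lambda_1,\ldots,\lambda_\ell\}$. Let $H_i$ be the matrix with
columns $\bv^{\delta+1}_{a_i}(\beta_{ij})$, $1\leq j\leq n_i$, let $U_i$ be the
$\Fq$-span of these columns, and put $\mathcal U_\Lambda=(U_1,\ldots,U_\ell)$.
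The \emph{syndrome map} is
\[
 \syn\colon\Fm^N\longrightarrow\Fm^{\delta+1},\qquad
 \syn(\bz)=(H_1\mid\cdots\mid H_\ell)\,\bz^{\mathsf T}.
\]
We write $\langle\by\rangle$ for the projective point of a nonzero vector $\by$,
and $\mathbb P(W)$ for the set of points of an $\Fm$-subspace $W$.

\begin{defn}
The set $\Om\subseteq\PG(\delta,q^m)$ is the union of the subspaces
$\mathbb P(\langle W_1,\ldots,W_\ell\rangle_{\Fm})$ over all $\Fq$-subspaces
$W_i\leq U_i$ with $\sum_i\dim_{\Fq}W_i\leq\delta-1$. A point set is
\emph{exterior} with respect to $\Om$ if none of its \emph{secants}, that is,
lines through two of its points, meets $\Om$.
\end{defn}

For a support $R$ put $W_R=\syn(Z_R)$. Explicitly,
\begin{equation}\label{eq:WR}
 W_R=\bigl\langle\bv^{\delta+1}_{a_i}(x):x\in V_i,\ 1\leq i\leq\ell\bigr\rangle_{\Fm},
 \qquad
 V_i=\Bigl\{\sum_jc_j\beta_{ij}:\boldsymbol c\in R_i\Bigr\},
\end{equation}
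and $\dim_{\Fq}V_i=\dim_{\Fq}R_i$. The matrix $H_i$ defines an isomorphism from
$\Fq^{n_i}$ onto $U_i$, and a support of rank less than $\delta-1$ can be
enlarged to one of rank $\delta-1$. Therefore
\begin{equation}\label{eq:Omega}
 \Om=\bigcup_{\rk R=\delta-1}\mathbb P(W_R).
\end{equation}

\section{The geometric setting}\label{sec:geo}

We need the curve and its chord in every dimension. For $k\geq2$ consider in
$\PG(k-1,q^m)$ the points $A^k=\langle(0,\ldots,0,1)\rangle$ and
$B^k=\langle(1,0,\ldots,0)\rangle$ and, for $b\in\Fq^*$, the \emph{components}
\begin{align*}
 \cX^k_b&=\bigl\{\langle(1,u,N_2(u),\ldots,N_{k-1}(u))\rangle:N_m(u)=b\bigr\},\\
 \cJ^k_b&=\bigl\{\langle(1,0,\ldots,0,(-1)^ku)\rangle:N_m(u)=b\bigr\}.
\end{align*}
Together with $\{A^k,B^k\}$, the sets $\cX^k_b$ partition the
\emph{$\sigma$-rational normal curve}, and the sets $\cJ^k_b$ partition the
chord $A^kB^k$. For $k\geq3$ no $\cX_b^k$ meets the chord, whereas for $k=2$ we
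have $\cX^2_b=\cJ^2_b$. By \eqref{eq:rescale} and Hilbert's Theorem~90,
\begin{equation}\label{eq:component}
 \cX^k_b=\bigl\{\langle\bv^k_a(x)\rangle:x\in\Fm^*\bigr\}
 \qquad\text{for any $a$ of norm }b.
\end{equation}

The \emph{switched set} of a partition $\Fq^*=S\,\dot\cup\,T$, in which either
part may be empty, is
\[
 \cE_{S,T}=\{A^{\delta+1},B^{\delta+1}\}\cup\bigcup_{b\in S}\cX^{\delta+1}_b
 \cup\bigcup_{b\in T}\cJ^{\delta+1}_b\subseteq\PG(\delta,q^m).
\]
It has $q^m+1$ points. The condition introduced in \cite{BGL} is
\begin{equation}\label{eq:diamond}\tag{$\diamond$}
 \Lambda\subseteq T,\qquad S\,\Pi_{\delta-1}(\Lambda)\subseteq S,
\end{equation}
where
\[
 \Pi_{\delta-1}(\Lambda)=\Bigl\{\prod_i\lambda_i^{r_i}:
 0\leq r_i\leq n_i,\ \sum_ir_i=\delta-1\Bigr\}.
\]

For $t\in\Fm^*$ and any $k\geq1$, define the $\Fm$-linear map
\[
 \rho_t\colon\Fm^k\longrightarrow\Fm^{k-1},\qquad
 \rho_t(y_0,\ldots,y_{k-1})=\bigl(y_{j+1}-\sigma^j(t)y_j\bigr)_{0\leq j<k-1}.
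\]
Its kernel is spanned by $\bv^k_t(1)$, so it is surjective. Geometrically, it is
the projection from the curve point $\langle\bv^k_t(1)\rangle$. When we say that
a linear map \emph{sends} one point set \emph{onto} another, we include the
assertion that no point of the first set lies in its kernel.

\begin{lem}\label{lem:step}
For all $k\geq1$, $a,t\in\Fm^*$ and $x\in\Fm$,
\begin{equation}\label{eq:key}
 \rho_t\bigl(\bv^k_a(x)\bigr)=\bv^{k-1}_a\bigl(L_{a,t}(x)\bigr).
\end{equation}
If $k\geq3$ and $\lambda=N_m(t)$, then $\rho_t$ sends
\begin{enumerate}
\item[$(i)$] $\cX^k_b$ onto $\cX^{k-1}_b$, for every $b\neq\lambda$;
\item[$(ii)$] $A^k$ to $A^{k-1}$, $B^k$ to $B^{k-1}$, and $\cJ^k_b$ onto
$\cJ^{k-1}_{b/\lambda}$, for every $b$.
\end{enumerate}
\end{lem}

\begin{proof}
The $j$-th coordinate of the left side of \eqref{eq:key} is
\[
 N_{j+1}(a)\sigma^{j+1}(x)-\sigma^j(t)N_j(a)\sigma^j(x)
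 =N_j(a)\,\sigma^j\bigl(a\sigma(x)-tx\bigr),
\]
as required. If $N_m(a)=b\neq\lambda$, then $L_{a,t}$ permutes $\Fm^*$ by
\eqref{eq:H90}, so $(i)$ follows from \eqref{eq:component}. For $(ii)$, note
that
\[
 \rho_t(y_0,0,\ldots,0,y_{k-1})=(-ty_0,0,\ldots,0,y_{k-1}).
\]
This gives the images of $A^k$ and $B^k$, and shows that the point
$\langle(1,0,\ldots,0,(-1)^ku)\rangle$ goes to
$\langle(1,0,\ldots,0,(-1)^{k-1}u/t)\rangle$.
\end{proof}

The next lemma splits the projection from $\mathbb P(W_R)$ into steps of this
kind.

\begin{lem}\label{lem:chain}
Let $V_1,\ldots,V_\ell$ be $\Fq$-subspaces of $\Fm$ of dimensions
$r_1,\ldots,r_\ell$, and suppose that $r=\sum_ir_i\leq k$. Then
\[
 W=\bigl\langle\bv^k_{a_i}(x):x\in V_i,\ 1\leq i\leq\ell\bigr\rangle_{\Fm}
\]
is the kernel of a composite
$\rho_{t_r}\circ\cdots\circ\rho_{t_1}\colon\Fm^k\to\Fm^{k-r}$ in which, for each
$i$, exactly $r_i$ of the $t_j$ have norm $\lambda_i$. In particular,
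$\dim_{\Fm}W=r$.
\end{lem}

\begin{proof}
We use induction on $r$, taking the identity map when $r=0$. If $r>0$, choose an
index $h$ and a nonzero $w\in V_h$. The element $t=a_h\sigma(w)/w$ has norm
$\lambda_h$. By \eqref{eq:H90}, the kernel of $L_{a_h,t}$ is $\Fq w$, and
$L_{a_i,t}$ is injective for $i\neq h$. So $V_i'=L_{a_i,t}(V_i)$ has dimension
$r_h-1$ for $i=h$, and dimension $r_i$ otherwise.

Let $W'\leq\Fm^{k-1}$ be defined from the $V'_i$ as $W$ is from the $V_i$. By
\eqref{eq:key}, $\rho_t(W)=W'$. Moreover, $W$ contains
$\bv^k_{a_h}(w)=w\,\bv^k_t(1)$, which spans $\ker\rho_t$. Hence
$W=\rho_t^{-1}(W')$. Now take $t_1=t$ and apply the induction hypothesis to
$W'$. The last assertion holds because the composite is surjective.
\end{proof}

\begin{thm}[{\cite[Theorem 5.8]{BGL}}]\label{thm:exterior}
Condition \eqref{eq:diamond} is necessary and sufficient for $\cE_{S,T}$ to be
exterior with respect to $\Om$.
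\end{thm}

\begin{proof}
If some $\lambda_i$ lies in $S$, then any column of $H_i$ gives a point of
$\cE_{S,T}\cap\Om$, and $\cE_{S,T}$ is not exterior. We may therefore assume
that $\Lambda\subseteq T$.

Let $R$ be a support of rank $\delta-1$, and put
$\pi=\prod_i\lambda_i^{\dim R_i}$. By \eqref{eq:WR} and Lemma~\ref{lem:chain},
$W_R$ is the kernel of a map
\[
 \rho=\rho_{t_{\delta-1}}\circ\cdots\circ\rho_{t_1}\colon
 \Fm^{\delta+1}\longrightarrow\Fm^2,
\]
where the norms of the $t_j$ lie in $\Lambda$, hence outside $S$, and have
product $\pi$. Apply Lemma~\ref{lem:step} to each factor and recall that
$\cJ^2_b=\cX^2_b$. We find that $\rho$ sends $\cE_{S,T}$ onto
\[
 \{A^2,B^2\}\cup\bigcup_{b\in S\cup\pi^{-1}T}\cX^2_b.
\]
A secant misses $\mathbb P(W_R)=\mathbb P(\ker\rho)$ exactly when the two points
defining it have different images. Since all components have the same size, it
follows that
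\begin{align*}
 \text{no secant of $\cE_{S,T}$ meets }\mathbb P(W_R)
 &\iff\rho\text{ is injective on }\cE_{S,T}\\
 &\iff|S\cup\pi^{-1}T|=|S|+|T|\\
 &\iff S\pi\subseteq S.
\end{align*}
As $R$ varies, $\pi$ runs through $\Pi_{\delta-1}(\Lambda)$, and the theorem
follows from \eqref{eq:Omega}.
\end{proof}

\section{The family of MSRD codes}\label{sec:codes}

Let $\hat\cE\subseteq\Fm^{\delta+1}$ consist of the zero vector and all
representatives of the points of $\cE_{S,T}$. It has
$1+(q^m-1)(q^m+1)=q^{2m}$ elements. The code of the partition is
\[
 \cC_{S,T}=\syn^{-1}(\hat\cE)\subseteq\Fm^N.
\]

\begin{thm}[{cf.\ \cite[Theorem 6.4 and Remark 6.6]{BGL}}]\label{thm:MSRD}
For every partition $\Fq^*=S\,\dot\cup\,T$, the code $\cC_{S,T}$
\begin{enumerate}
\item[$(i)$] has $q^{m(N-\delta+1)}$ words and is closed under multiplication by
$\Fm$;
\item[$(ii)$] is MSRD, with minimum distance $\delta$, if and only if
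\eqref{eq:diamond} holds;
\item[$(iii)$] is $\Fm$-linear if $S=\emptyset$, and is not additive if
$S\neq\emptyset$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\rk R\leq\delta+1$, then $\dim W_R=\rk R=\dim Z_R$ by
Lemma~\ref{lem:chain}, so $\syn$ is injective on $Z_R$. Taking
$\rk R=\delta+1\leq N$ shows that $\syn$ is surjective.

$(i)$ Each of the $q^{2m}$ vectors of $\hat\cE$ has $q^{m(N-\delta-1)}$
preimages. Closure under scalars is inherited from $\hat\cE$.

$(ii)$ Assume \eqref{eq:diamond}, and let $\bz,\bz'$ be codewords at distance
less than $\delta$. By \eqref{eq:weight}, $\bz-\bz'\in Z_R$ for some $R$ of rank
$\delta-1$. Any two vectors of $\hat\cE$, independent or not, lie in the
$2$-dimensional space underlying some secant of $\cE_{S,T}$. By
Theorem~\ref{thm:exterior}, such a space meets $W_R$ trivially. Hence
$\syn(\bz-\bz')=\mathbf0$, and injectivity on $Z_R$ gives $\bz=\bz'$. The minimum
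distance is thus at least $\delta$, and it equals $\delta$ by $(i)$ and the
Singleton bound.

If \eqref{eq:diamond} fails, some secant meets some $\mathbb P(W_R)$ with
$\rk R=\delta-1$. Thus $\syn(\mathbf e)=\by-\by'$ for a nonzero
$\mathbf e\in Z_R$ and suitable $\by,\by'\in\hat\cE$. If $\syn(\bz')=\by'$, then
$\bz'$ and $\bz'+\mathbf e$ are distinct codewords at distance less than
$\delta$.

$(iii)$ Let $M$ be the $2$-dimensional space underlying the chord
$A^{\delta+1}B^{\delta+1}$. If $S=\emptyset$, then $\hat\cE=M$ and the code is
linear. Conversely, if the code is additive, so is its image $\hat\cE$. Since
$A^{\delta+1},B^{\delta+1}\in\cE_{S,T}$, we get $M\subseteq\hat\cE$, and both sets
have $q^{2m}$ elements. So $\cE_{S,T}$ is the chord, and $S=\emptyset$.
\end{proof}

\begin{remark}
For $q$ odd, let $T$ be the set of squares of $\Fq^*$ and $S$ the set of
non-squares. Then \eqref{eq:diamond} holds for every $\Lambda\subseteq T$, which
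gives non-additive MSRD codes with any number $\ell\leq(q-1)/2$ of blocks. For
any $q$, when $\ell=1$, $a_1=1$ and $n_1=m$, the condition reads $1\in T$, and
Theorem~\ref{thm:exterior} recovers the exterior sets used in \cite{DD,DGL}.
\end{remark}

\subsection{Weight distribution}

The weight distribution follows from Theorem~\ref{thm:MSRD} by the usual count
of supports, for which we claim no novelty; compare \cite[Section~VI]{BGR} and
\cite[Section~5]{MPord}. The count does not require linearity.

\begin{cor}[{\cite[Theorem 6.15]{BGL}}]
Under \eqref{eq:diamond}, the code $\cC_{S,T}$ has the weight distribution of
any $\Fm$-linear MSRD code with the same parameters. Its number of words of
weight $\delta$ is
\[
 (q^m-1)\sum_{\substack{r_1+\cdots+r_\ell=\delta\\0\leq r_i\leq n_i}}\
 \prod_{i=1}^{\ell}\genfrac{[}{]}{0pt}{}{n_i}{r_i}_q.
\]
\end{cor}

\begin{proof}
Let $\cC\subseteq\Fm^N$ be any MSRD code of minimum distance $\delta$ containing
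$\mathbf0$. If $\rk R<\delta$, then $|\cC\cap Z_R|=1$. Otherwise choose
$R_0\leq R$ of rank $\delta-1$. Equality in the Singleton bound means that $\cC$
has exactly one word in each coset of $Z_{R_0}$, so
$|\cC\cap Z_R|=q^{m(\rk R-\delta+1)}$. Let $c(R)$ be the number of codewords with
support $R$. The relations $\sum_{R'\leq R}c(R')=|\cC\cap Z_R|$ determine every
$c(R)$ by induction on the rank, independently of $\cC$. For $\rk R=\delta$ they
give $c(R)=q^m-1$, and the sum in the statement counts the supports of rank
$\delta$.
\end{proof}

\end{document}
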